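\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}_{\ge 0}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\cost}{cost}

\title{A constant-factor Vizing inequality\\ for any number of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Vizing's conjecture is equivalent to the statement that
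$$\gamma(G_1\cp\cdots\cp G_m)\ge\gamma(G_1)\cdots\gamma(G_m)$$
for any number $m$ of graphs, where $\gamma$ is the domination number and $\cp$ is the Cartesian product.

\noindent The known approximate versions deteriorate as $m$ grows. Iterating the two-factor bounds of Clark and Suen, of Steiner, or of Aliabadi and Krop loses a factor exponential in $m$, and the $m$-dimensional form of the Clark--Suen argument loses a factor $m$.

\noindent We show that the loss is bounded by an absolute constant: for every $m$ and all graphs $G_1,\dots,G_m$,
$$\gamma(G_1\cp\cdots\cp G_m)\ge\frac25\,\gamma(G_1)\cdots\gamma(G_m).$$
There is no loss at all once $\sum_i(1-\rho(G_i)/\gamma(G_i))\ge12$, where $\rho$ is the $2$-packing number. The method also proves Vizing's conjecture for every pair of graphs whose domination numbers are at least $4.2$ times their fractional domination numbers.
\end{abstract}

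\section{Introduction}

A set of vertices of a graph $G$ is \emph{dominating} if it meets every closed neighborhood, and the \emph{domination number} $\gamma(G)$ is the least size of such a set. The best-known question about this parameter concerns its behavior under the Cartesian product.\footnote{The vertices of $G_1\cp\cdots\cp G_m$ are the tuples $(x_1,\dots,x_m)$ with $x_i\in V(G_i)$. Two tuples are adjacent if they differ in exactly one coordinate $i$ and their entries there are adjacent in $G_i$.} Vizing posed it for two factors. Since the product is associative, his formulation is equivalent to the following one.

\begin{conj}[Vizing~\cite{vizing63,vizing68}]\label{con:vizing}
For every $m\ge2$ and all graphs $G_1,\dots,G_m$,
$$\gamma(G_1\cp\cdots\cp G_m)\ge\prod_{i=1}^m\gamma(G_i).$$
\end{conj}

The survey~\cite{survey} describes the many classes of graphs for which the conjecture has been verified. Here we are concerned mainly with bounds that hold for all graphs.

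For two factors, Clark and Suen~\cite{clarksuen} proved $\gamma(G\cp H)\ge\frac12\gamma(G)\gamma(H)$ in 2000. Lower-order terms were added by Suen and Tarr~\cite{suentarr} and by Zerbib~\cite{zerbib}, and Bre\v{s}ar~\cite{bresar} obtained a better constant for graphs with small $2$-packing number. In 2026, Steiner~\cite{steiner} raised the universal constant to $(5+\sqrt{73})/24\approx0.5643$. Aliabadi and Krop then raised it again.

\begin{thm}[Aliabadi and Krop~\cite{ak}]\label{thm:ak}
All graphs $G$ and $H$ satisfy $\gamma(G\cp H)\ge\frac23\gamma(G)\gamma(H)$.
\end{thm}

Unlike the conjecture, such an approximation does not survive iteration: for $m$ factors, Theorem~\ref{thm:ak} gives only the coefficient $(2/3)^{m-1}$. Tout~\cite{tout} obtained better coefficients for three factors one of which is a path. For large $m$, the best general argument we know of is due to Choudhary, Margulies and Hicks~\cite{cmh}, who ran the Clark--Suen proof in $m$ dimensions. They showed that the total domination number $\gamma_t$ satisfies
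\begin{equation}\label{eq:total}
\gamma_t(G_1\cp\cdots\cp G_m)\ge\frac1m\prod_{i=1}^m\gamma_t(G_i)
\end{equation}
for graphs without isolated vertices, and their proof gives the coefficient $1/m$ for $\gamma$ as well. None of these bounds excludes that Conjecture~\ref{con:vizing} fails by an arbitrarily large factor.

For total domination, such a failure does occur. Indeed, $\gamma_t(K_2)=2$, whereas for $m$ a power of two the Hamming code shows that the hypercube $Q_m$ satisfies $\gamma_t(Q_m)\le2\gamma(Q_{m-1})=2^m/m$. So~\eqref{eq:total} is sharp.

Our main result is that ordinary domination behaves differently: Conjecture~\ref{con:vizing} is true up to an absolute constant, however many factors there are.

\begin{thm}\label{thm:main}
For every $m\ge1$ and all graphs $G_1,\dots,G_m$,
$$\gamma(G_1\cp\cdots\cp G_m)\ge\frac25\prod_{i=1}^m\gamma(G_i).$$
\end{thm}

To our knowledge this is the first bound whose coefficient does not tend to zero with $m$. It improves on the earlier coefficients for every $m\ge4$. For $m\in\{2,3\}$, Theorem~\ref{thm:ak} is stronger, and we do not settle Conjecture~\ref{con:vizing} itself.

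Our second result shows that additional factors usually produce a gain. A \emph{$2$-packing} is a set of vertices with pairwise disjoint closed neighborhoods. The largest size $\rho(G)$ of a $2$-packing in $G$ satisfies $1\le\rho(G)\le\gamma(G)$.

\begin{thm}\label{thm:gain}
For every $m\ge1$ and all graphs $G_1,\dots,G_m$,
$$\gamma(G_1\cp\cdots\cp G_m)\ge\frac1{108}\prod_{i=1}^m\left(\gamma(G_i)+\frac{\gamma(G_i)-\rho(G_i)}2\right).$$
\end{thm}

Together, the two theorems control the ratio of the two sides of Conjecture~\ref{con:vizing} by a single parameter.

\begin{cor}\label{cor:exact}
Let $G_1,\dots,G_m$ be graphs and let $\Delta:=\sum_{i=1}^m\big(1-\rho(G_i)/\gamma(G_i)\big)$. Then
$$\frac{\gamma(G_1\cp\cdots\cp G_m)}{\gamma(G_1)\cdots\gamma(G_m)}\ge\max\left\{1-\Delta,\ \frac25,\ \frac{(3/2)^{\Delta}}{108}\right\}.$$
In particular, the inequality of Conjecture~\ref{con:vizing} holds whenever $\Delta\ge12$. It also holds for $G_1=\dots=G_m=G$, for every graph $G$ and every $m\ge12\gamma(G)$.
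\end{cor}

For example, the conjectured inequality holds for every product in which at least $24$ factors satisfy $\gamma\ge2\rho$, whatever the other factors are.

The method also gives exact results for two factors. The \emph{fractional domination number} $\gamma_f(G)$ is the least total weight of a function $V(G)\to\R$ that gives weight at least $1$ to every closed neighborhood. Fisher~\cite{fisher} proved $\gamma(G\cp H)\ge\gamma_f(G)\gamma(H)$, which confirms the conjecture when $\gamma(G)=\gamma_f(G)$. We confirm it at the opposite end of the scale.

\begin{thm}\label{thm:gap}
Let $g\ge2$, and let $G$ and $H$ be graphs with $\gamma(G)\ge g\gamma_f(G)$ and $\gamma(H)\ge g\gamma_f(H)$. Then
$$\gamma(G\cp H)\ge\frac{2e^{g-2}}{g^2}\,\gamma(G)\gamma(H).$$
In particular, $\gamma(G\cp H)\ge\gamma(G)\gamma(H)$ if $g\ge4.2$.
\end{thm}

Earlier results that constrain both factors, such as those of~\cite{cis,ck}, use hypotheses on degrees or orders instead.

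The proofs rest on a weighted form of the box argument of~\cite{clarksuen,cmh}. That argument partitions each factor into blocks, and each vertex of a dominating set of the product may be charged once in each of the $m$ directions. We replace the partitions by weighted families in which a vertex has total weight at most $\frac12$, except to the extent that it is useless for dominating other members of the family. A vertex of the product that is useful in $j$ directions is then charged $O(j2^{-j})$ rather than $j$. The main work is to show that every graph $G$ has such a family of total weight at least $\gamma(G)$. We do this by linear programming duality and a randomized construction.

Some ingredients have precedents. Weights on single vertices are used as in Fisher's bound~\cite{fisher}. Families of sets of which few vertices can dominate only few members occur in the fair receptions of Bre\v{s}ar and Rall~\cite{fair}. Aliabadi and Krop~\cite{ak} also treat a packing-like part of a factor separately from the rest. Our randomized constructions refine the standard one for dominating sets~\cite{alonspencer}.

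\paragraph*{Notation and Terminology.}
Graphs are finite, simple and non-empty, and $[m]=\{1,\dots,m\}$. We write $N(x)$ and $N[x]$ for the open and closed neighborhood of a vertex $x$, and $N[X]=\bigcup_{x\in X}N[x]$. A set $X$ \emph{dominates} $S$ if $S\subseteq N[X]$, and $\gamma_G(S)$ is the least size of a subset of $V(G)$ that dominates $S$. For a real function $f$ on the vertices, $f(S)=\sum_{x\in S}f(x)$. We use the inequalities $se^{-s/2}\le1-e^{-s}\le s$, valid for $s\ge0$, without further comment.

\paragraph*{Organization.}
Section~\ref{sec:aux} concerns a single graph. There we define the certificates from which the weighted families are built, and prove that good certificates exist. In Section~\ref{sec:proof} we show how certificates for the factors bound the domination number of the product, and deduce the results above.

\paragraph*{AI Disclosure.}
This paper was written by an AI system. The proofs do not rely on computer calculations.

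\section{Auxiliary results}\label{sec:aux}

Throughout this section, $G$ is a graph with vertex set $V$.

\begin{defi}\label{def:cert}
A \emph{certificate} for $G$ is a triple $(w,\bA,\eta)$, where $w:V\to[0,1]$, $\bA$ is a random subset of $V$, and $\eta>0$. Its \emph{value} is
$$w(V)+\eta\big(\gamma(G)-\EE|\bA|\big).$$
The \emph{load} $\kappa(x)$ and the \emph{power} $b(x)$ of a vertex $x$ are
$$\kappa(x):=w(x)+\eta\,\PP(x\notin N[\bA]),\qquad b(x):=w(N(x))+\eta\,\PP(x\notin\bA).$$
For $\Lambda\ge1$, the certificate is \emph{$\Lambda$-balanced} if every $x\in V$ satisfies
\begin{equation}\label{eq:balanced}
\kappa(x)\le\frac{1+w(x)}2\qquad\text{and}\qquad b(x)\le\Lambda(1-w(x)).
\end{equation}
\end{defi}

We want balanced certificates of large value (Lemma~\ref{lem:exist} below). The first step reduces their existence to a weighted covering problem. Given $\theta,\varphi:V\to\R$, define for $A\subseteq V$ and $x\in V$
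\begin{align*}
\cost(A)&:=|A|+\theta(V\setminus A)+\varphi(V\setminus N[A]),\\
u_\Lambda(x)&:=\max\left\{1-\theta(N(x)),\ \frac{\varphi(x)}2+\Lambda\theta(x)\right\}.
\end{align*}

\begin{lem}\label{lem:dual}
Let $\Lambda\ge1$, $\eta>0$ and $R\ge0$. Suppose that for all $\theta,\varphi:V\to\R$ there is a set $A\subseteq V$ with $\eta\cost(A)\le u_\Lambda(V)+R$. Then $G$ has a $\Lambda$-balanced certificate of value at least $\eta\gamma(G)-R$.
\end{lem}

\begin{proof}
Consider the problem of minimizing $\eta\EE|\bA|-w(V)$ subject to~\eqref{eq:balanced}. This is a finite linear program in the numbers $w(x)\in[0,1]$ and the distribution of $\bA$. It is bounded, and it is feasible, since we may take $w=0$ and $\bA=V$. We have to show that its optimum is at most $R$.

Attach multipliers $\varphi(x)\ge0$ and $\theta(x)\ge0$ to the first and second constraint in~\eqref{eq:balanced}, respectively. The Lagrangian is
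\begin{align*}
\eta\EE|\bA|-w(V)&+\sum_{x\in V}\varphi(x)\left(\eta\,\PP(x\notin N[\bA])-\frac{1-w(x)}2\right)\\
&+\sum_{x\in V}\theta(x)\Big(w(N(x))+\eta\,\PP(x\notin\bA)-\Lambda(1-w(x))\Big).
\end{align*}
Since $\sum_x\theta(x)w(N(x))=\sum_xw(x)\theta(N(x))$, this equals
$$\eta\,\EE\cost(\bA)-\sum_{x\in V}\left[w(x)\big(1-\theta(N(x))\big)+(1-w(x))\left(\frac{\varphi(x)}2+\Lambda\theta(x)\right)\right].$$
Its minimum over all $w:V\to[0,1]$ and all distributions of $\bA$ is $\eta\min_A\cost(A)-u_\Lambda(V)$. By assumption, this is at most $R$ for all choices of the multipliers. The lemma follows from linear programming duality.
\end{proof}

The next lemma is the heart of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:key}
For all $\theta,\varphi:V\to\R$ there is a set $A\subseteq V$ with $\cost(A)\le u_{5/2}(V)$.
\end{lem}

\begin{proof}
Put $q(s):=e^{-3s/2}$. For a vertex $x$ we write
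$$\theta_x:=\theta(x),\quad\varphi_x:=\varphi(x),\quad u_x:=u_{5/2}(x),\quad\epsilon_x:=\theta(N(x)),\quad\beta_x:=1-u_x,$$
and we omit the subscript once $x$ is fixed. The definition of $u_x$ gives
\begin{equation}\label{eq:basic}
\beta_x\le\epsilon_x\qquad\text{and}\qquad0\le\varphi_x\le2u_x-5\theta_x.
\end{equation}
As $\frac23\ln2<\frac12$, it follows that
\begin{equation}\label{eq:range}
u_x<1\ \text{ and }\ q(\epsilon_x)>\tfrac12\qquad\text{imply}\qquad0<\beta_x<\tfrac12.
\end{equation}
We call $x$
\begin{itemize}
\item \emph{rich} if $u_x\ge1$;
\item \emph{critical} if $u_x<1$, $q(\epsilon_x)>\frac12$ and $\theta_x<(1-2\beta_x)/3$;
\item \emph{ordinary} otherwise.
\end{itemize}
Let $T$ be the set of rich vertices. Let $K_0$ be the set of critical vertices with no critical neighbor, and let $K_1$ be the set of the other critical vertices. The graph induced by $K_1$ has no isolated vertices. Following Ore~\cite{ore}, we properly $2$-color a maximal spanning forest of it, and so split $K_1$ into two sets each of which dominates $K_1$.

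Let $Y$ be one of these two sets, chosen by a fair coin. Let $X$ contain each non-critical vertex $x$ with probability $1-q(\theta_x)$. All these choices are independent. Put
$$A:=T\cup X\cup Y\cup(K_0\setminus N[X]).$$
Then $\EE\cost(A)=\sum_{x\in V}c_x$, where
$$c_x:=\PP(x\in A)+\theta_x\PP(x\notin A)+\varphi_x\PP(x\notin N[A]).$$
It suffices to prove $c_x\le u_x$ for every $x$. Fix $x$. If $x$ is rich, then $c_x=1\le u$. Three cases remain.

\emph{Case 1: $x\in K_1$.} The vertex $x$ is always dominated, and it lies in $A$ with probability $\frac12$. By~\eqref{eq:range} we have $\theta<(1-2\beta)/3\le1-2\beta$. Hence $c_x=(1+\theta)/2\le1-\beta=u$.

\emph{Case 2: $x\in K_0$.} Again $x$ is always dominated. It lies in $A$ exactly when it has no neighbor in $X$. All its neighbors are non-critical, so this has probability $q(\epsilon)$. Therefore
$$1-c_x=(1-\theta)(1-q(\epsilon))\ge\frac{2(1+\beta)}3\,(1-q(\beta))\ge\beta(1+\beta)e^{-3\beta/4}\ge\beta.$$
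The last step uses $\ln(1+\beta)\ge\beta-\beta^2/2\ge3\beta/4$, which holds by~\eqref{eq:range}. Thus $c_x\le u$.

\emph{Case 3: $x$ is ordinary.} Now $x\in A$ if and only if $x\in X$. We claim that
\begin{equation}\label{eq:survive}
\PP(x\notin N[A])\le q(\theta)\max\{q(\epsilon),\tfrac12\}.
\end{equation}
Indeed, $x\notin N[A]$ requires $x\notin X$, which has probability $q(\theta)$. It also requires a second event, independent of the first.
\begin{itemize}
\item If $x$ has no critical neighbor, then $X$ must avoid $N(x)$. This has probability $q(\epsilon)$.
\item If $x$ has a neighbor $y\in K_1$, then $y\notin Y$ is required. This has probability $\frac12$.
\item If $x$ has a neighbor $y\in K_0$, then $X$ must meet $N(y)\setminus\{x\}$. This has probability at most $1-q(\epsilon_y)<\frac12$.
\end{itemize}
This proves~\eqref{eq:survive}. If $q(\epsilon)\le\frac12$, we conclude that
$$c_x\le1-q(\theta)+\theta+\frac\varphi2\le\frac{5\theta}2+\frac\varphi2\le u.$$

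Suppose therefore that $q(\epsilon)>\frac12$. Then $0<\beta<\frac12$ by~\eqref{eq:range}. Since $x$ is not critical, $\theta\ge\theta_0:=(1-2\beta)/3>0$. Put $r:=q(\beta)$, so that $r\ge q(\epsilon)>\frac12$. By~\eqref{eq:basic} and~\eqref{eq:survive} we have $\theta\le2u/5$ and
$$1-c_x\ge h(\theta),\qquad\text{where}\quad h(s):=q(s)\big(1-s-r(2u-5s)\big).$$
For $0\le s\le2u/5$, the last bracket is at most $1$, so
$$h'(s)=q(s)\Big(5r-1-\tfrac32\big(1-s-r(2u-5s)\big)\Big)\ge q(s)\big(5r-\tfrac52\big)>0.$$
Hence $1-c_x\ge h(\theta_0)$. We have $q(\theta_0)=e^{\beta-1/2}$, $1-\theta_0=2(1+\beta)/3$ and $2u-5\theta_0=(1+4\beta)/3$. Consequently,
\begin{align*}
3\sqrt e\,h(\theta_0)&=2(1+\beta)e^{\beta}-(1+4\beta)e^{-\beta/2}\\
&\ge2(1+\beta)\left(1+\beta+\frac{\beta^2}2\right)-(1+4\beta)\left(1-\frac\beta2+\frac{\beta^2}8\right)\\
&=1+\frac\beta2+\frac{39\beta^2}8+\frac{\beta^3}2\\
&=5\beta+\frac\beta2\left(\beta-\frac12\right)^2+\left(1-\frac{37\beta}8+\frac{43\beta^2}8\right).
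\end{align*}
The final quadratic has discriminant $(1369-1376)/64<0$, so it is positive. As $3\sqrt e<5$, we obtain $h(\theta_0)\ge\beta$. Thus $c_x\le1-\beta=u$, which completes the proof.
\end{proof}

With a larger $\Lambda$ there is room to save a constant fraction of the cost everywhere except on a $2$-packing. The pairing step in the following proof is the one used by Bre\v{s}ar~\cite{bresar} and Steiner~\cite[Lemma~2.2]{steiner}.

\begin{lem}\label{lem:pairs}
For all $\theta,\varphi:V\to\R$ there is a set $A\subseteq V$ with
$$\frac32\cost(A)\le u_{108}(V)+\frac{\rho(G)}2.$$
\end{lem}

\begin{proof}
Define $\theta_x,\varphi_x,\epsilon_x$ as before, and now let $u_x:=u_{108}(x)$. Let $K$ be the set of vertices $x$ with $\epsilon_x<\frac17$. Choose a maximal collection of disjoint pairs of vertices of $K$ such that the closed neighborhoods of the two vertices in each pair intersect. Form a set $F$ by taking one vertex from each of these intersections. By maximality, the set $P$ of unpaired vertices of $K$ is a $2$-packing.

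Let $X$ contain each vertex $x\in V$ independently with probability $1-e^{-8\theta_x}$, and put
$$A_0:=X\cup(P\setminus N[X]),\qquad A:=A_0\cup F.$$
The set $A$ always dominates $K$, and $|F|\le|K\setminus P|/2$. Hence $\EE\cost(A)\le\sum_{x\in V}c_x$, where
$$c_x:=\PP(x\in A_0)+\theta_x\PP(x\notin A_0)+
\begin{cases}
\varphi_x\PP(x\notin N[X])&\text{if }x\notin K,\\
\frac12&\text{if }x\in K\setminus P,\\
0&\text{if }x\in P.
\end{cases}$$
Since $|P|\le\rho(G)$, it suffices to prove $\frac32c_x\le u_x$ for $x\notin P$ and $\frac32c_x\le u_x+\frac12$ for $x\in P$. Fix $x$ and omit the subscripts. For $x\notin P$, the first two terms of $c_x$ sum to at most $9\theta$.

If $x\notin K$, then $\PP(x\notin N[X])\le e^{-8/7}<\frac13$. So $\frac32c_x\le\frac{27}2\theta+\frac\varphi2\le u$.

If $x\in K\setminus P$, then $u\ge1-\epsilon>\frac67$ and $\theta\le u/108$. So $\frac32c_x\le\frac{27}2\theta+\frac34\le\frac u8+\frac{7u}8=u$.

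Finally, let $x\in P$. Then $x\notin A_0$ exactly when $x\notin X$ and $x$ has a neighbor in $X$. Thus
$$c_x=1-(1-\theta)e^{-8\theta}(1-e^{-8\epsilon}).$$
If $\theta\ge1$, then $c_x\le\theta$, and $\frac32c_x\le u$. If $\theta<1$, then $c_x\le1$, so it is enough to show $c_x\le u$. This is clear when $u\ge1$. When $u<1$, we have $\theta<\frac1{108}$, and hence $(1-\theta)e^{-8\theta}\ge1-9\theta\ge\frac12$. Also $1-e^{-8\epsilon}\ge8\epsilon e^{-4/7}\ge2\epsilon$. It follows that $c_x\le1-\epsilon\le u$.
\end{proof}

\begin{lem}\label{lem:exist}
Every graph $G$ has a $\frac52$-balanced certificate of value at least $\gamma(G)$, and a $108$-balanced certificate of value at least $(3\gamma(G)-\rho(G))/2$.
\end{lem}

\begin{proof}
For the first, apply Lemma~\ref{lem:dual} with $(\Lambda,\eta,R)=(\frac52,1,0)$, using Lemma~\ref{lem:key}. For the second, apply it with $(\Lambda,\eta,R)=(108,\frac32,\frac12\rho(G))$, using Lemma~\ref{lem:pairs}.
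\end{proof}

\section{Proofs of the main results}\label{sec:proof}

All our bounds follow from one inequality, which combines certificates for the factors. If $w_i=0$, $\bA_i=\varnothing$ and $\eta_i=1$ for all $i$, it gives the coefficient $1/m$ mentioned in the introduction, and its proof is then the argument of~\cite{clarksuen,cmh}.

\begin{thm}\label{thm:product}
For $i\in[m]$, let $(w_i,\bA_i,\eta_i)$ be a certificate for $G_i$ with value $v_i\ge0$, load $\kappa_i$ and power $b_i$. Then every dominating set $D$ of $G_1\cp\cdots\cp G_m$ satisfies
$$\prod_{i=1}^mv_i\le\sum_{d\in D}Q(d),\qquad\text{where}\quad Q(d):=\prod_{i=1}^mw_i(d_i)+\sum_{i=1}^mb_i(d_i)\prod_{j\ne i}\kappa_j(d_j).$$
\end{thm}

\begin{proof}
We first turn a certificate $(w,\bA,\eta)$ for a single graph $G$ into a weighted family.

For each $A\subseteq V(G)$, let $U_A:=V(G)\setminus N[A]$. Using a smallest set that dominates $U_A$, fix a partition $\mathcal B_A$ of $U_A$ into $\gamma_G(U_A)$ non-empty parts, each contained in a closed neighborhood. Since $\gamma(G)\le|A|+\gamma_G(U_A)$, we have
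\begin{equation}\label{eq:size}
|\mathcal B_A|\ge\gamma(G)-|A|.
\end{equation}
Moreover,
\begin{equation}\label{eq:fair}
\text{every }X\subseteq V(G)\text{ dominates at most }|X\setminus A|\text{ members of }\mathcal B_A.
\end{equation}
To see this, suppose that $X$ dominates $s$ members. Vertices of $A$ dominate nothing in $U_A$, so $X\setminus A$ dominates these $s$ members. Adding one vertex for each other member gives a set that dominates $U_A$. Thus $|\mathcal B_A|=\gamma_G(U_A)\le|X\setminus A|+|\mathcal B_A|-s$, which proves~\eqref{eq:fair}.

The family consists of \emph{pieces} of two kinds. Each piece has a weight and a non-empty support.
\begin{itemize}
\item For each $x\in V(G)$ there is a \emph{point piece} with support $\{x\}$ and weight $w(x)$. A set $X$ \emph{captures} it if $x$ has a neighbor in $X$.
\item For each $A\subseteq V(G)$ and each $B\in\mathcal B_A$ there is a \emph{block piece} with support $B$ and weight $\eta\,\PP(\bA=A)$. A set $X$ \emph{captures} it if $X$ dominates $B$.
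\end{itemize}
The following three properties hold.
\begin{enumerate}
\item[(a)] The total weight of all pieces is at least the value of the certificate, by~\eqref{eq:size}.
\item[(b)] The total weight of the pieces whose support contains $x$ is $w(x)+\eta\,\PP(x\in U_{\bA})=\kappa(x)$.
\item[(c)] By~\eqref{eq:fair}, the total weight of the pieces captured by $X$ is at most
$$\sum_{y\in X}w(N(y))+\eta\,\EE|X\setminus\bA|=b(X).$$
\end{enumerate}

We now do this for every factor. A \emph{box} is an $m$-tuple consisting of one piece from each factor, and its weight is the product of their weights. By~(a), the boxes have total weight at least $\prod_iv_i$.

Consider a box whose pieces have supports $B_1,\dots,B_m$. For $i\in[m]$, put
$$X_i:=\{d_i: d\in D\text{ and }d_j\in B_j\text{ for all }j\ne i\}\subseteq V(G_i).$$
The box has \emph{type $i$} if $X_i$ captures its $i$-th piece. It has \emph{type $0$} if it consists only of point pieces and the unique element of $B_1\times\dots\times B_m$ lies in $D$.

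We claim that every box has at least one type. Suppose that a box has none of the types $1,\dots,m$. Then for each $i$ we can choose $x_i\in B_i$ that has no neighbor in $X_i$, and that also lies outside $X_i$ if the $i$-th piece is a block piece. Let $x=(x_1,\dots,x_m)$. If some $d\in D$ were adjacent to $x$, differing from it in coordinate $i$, then $d_i$ would be a neighbor of $x_i$ in $X_i$. This is impossible, so $x\in D$. Hence $x_i\in X_i$ for every $i$. Therefore none of the pieces is a block piece, and the box has type $0$.

It remains to bound the weight of each type. The boxes of type $0$ have total weight $\sum_{d\in D}\prod_iw_i(d_i)$. Now let $i\in[m]$, and fix the pieces in all coordinates $j\ne i$. This determines $X_i$. By~(c), the choices of an $i$-th piece that give a box of type $i$ have total weight at most
$$b_i(X_i)\le\sum_{\substack{d\in D\\ d_j\in B_j\text{ for all }j\ne i}}b_i(d_i).$$
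Multiply this by the weights of the fixed pieces and sum over all choices of them. By~(b), the boxes of type $i$ have total weight at most
$$\sum_{d\in D}b_i(d_i)\prod_{j\ne i}\kappa_j(d_j).$$
Adding the bounds for the types $0,1,\dots,m$ proves the theorem.
\end{proof}

For balanced certificates, $Q(d)$ is bounded independently of $m$.

\begin{cor}\label{cor:balanced}
If each $G_i$ has a $\Lambda$-balanced certificate of value $v_i\ge0$, then
$$\gamma(G_1\cp\cdots\cp G_m)\ge\frac1\Lambda\prod_{i=1}^mv_i.$$
\end{cor}

\begin{proof}
By Theorem~\ref{thm:product}, it suffices to show $Q(d)\le\Lambda$ for every vertex $d$ of the product. Put $p_i:=1-w_i(d_i)$. By~\eqref{eq:balanced},
$$Q(d)\le\prod_{i=1}^m(1-p_i)+\Lambda\sum_{i=1}^mp_i\prod_{j\ne i}\left(1-p_j+\frac{p_j}2\right).$$
Select each index $i\in[m]$ independently with probability $p_i$, and let $J$ be the number of selected indices. The right-hand side equals $\PP(J=0)+\Lambda\,\EE[J2^{1-J}]$. Since $j2^{1-j}\le1$ for every integer $j\ge1$, this is at most $\PP(J=0)+\Lambda\PP(J\ge1)\le\Lambda$.
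\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:gain}]
For Theorem~\ref{thm:main}, apply Corollary~\ref{cor:balanced} to the $\frac52$-balanced certificates of Lemma~\ref{lem:exist}. For Theorem~\ref{thm:gain}, apply it to the $108$-balanced certificates of the same lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Let $\delta_i:=1-\rho(G_i)/\gamma(G_i)\in[0,1)$. A product of $2$-packings of the factors is a $2$-packing of the product, because two distinct tuples in it are at distance at least $3$ in some coordinate. So the ratio in question is at least $\prod_i(1-\delta_i)\ge1-\Delta$. It is at least $\frac25$ by Theorem~\ref{thm:main}. By Theorem~\ref{thm:gain} it is at least $\frac1{108}\prod_i(1+\delta_i/2)$, and convexity gives $1+\delta/2\ge(3/2)^\delta$ for $\delta\in[0,1]$. This proves the displayed bound.

As $(3/2)^{12}>108$, the ratio exceeds $1$ when $\Delta\ge12$. Finally, suppose that all factors equal $G$ and $m\ge12\gamma(G)$. If $\rho(G)=\gamma(G)$, then $\Delta=0$. Otherwise $\Delta\ge m/\gamma(G)\ge12$. In both cases the ratio is at least $1$.
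\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $t:=g-2\ge0$, and let $f:V(G)\to\R$ satisfy $f(V(G))=\gamma_f(G)$ and $f(N[x])\ge1$ for all $x$. Let $\bA$ contain each vertex $x$ independently with probability $1-e^{-tf(x)}$. Then $\EE|\bA|\le t\gamma_f(G)$, and $\PP(x\notin N[\bA])\le e^{-t}$ for all $x$. Hence the certificate $(0,\bA,1)$ has all loads at most $e^{-t}$, all powers at most $1$, and value at least
$$\gamma(G)-t\gamma_f(G)\ge\frac{2\gamma(G)}g.$$
The same construction applies to $H$. In Theorem~\ref{thm:product} we then have $Q(d)\le2e^{-t}$ for all $d$, and so
$$\frac4{g^2}\,\gamma(G)\gamma(H)\le2e^{2-g}\,\gamma(G\cp H).$$
This is the claimed inequality. If the hypothesis holds for some $g\ge4.2$, then it holds for $g=4.2$, and $2e^{2.2}>18>4.2^2$.
\end{proof}

\end{document}
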